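\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}
\newtheorem{exem}[theo]{Example}

\def\kk{\Bbbk}
\def\zero{{\bf 0}}
\def\NN{{\mathbb N}}
\def\ZZ{{\mathbb Z}}
\def\QQ{{\mathbb Q}}
\def\cA{{\mathcal A}}
\def\gp{{\mathfrak p}}

\title[Partition lattices, Tutte polynomial and clique-width]{Partition lattice algebras and the Tutte polynomial of graphs of bounded clique-width}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We determine the complexity of evaluating the Tutte polynomial at each algebraic point $(x,y)$ on graphs of bounded clique-width. It takes polynomial time if $(x-1)(y-1)$ is a positive integer, or if $y$ is zero or a root of unity. At every other point it is \#P-hard, already for cographs. This answers a question of Gim\'enez, Hlin\v{e}n\'y and Noy. In particular, on these graphs forests can be counted in polynomial time, while counting connected spanning subgraphs is \#P-hard.
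\end{abstract}

\maketitle

\section*{Introduction}

The Tutte polynomial $T(G;x,y)$ of a graph specializes to its numbers of colorings, flows and forests, to its reliability, and to the partition function of the Potts model. Jaeger, Vertigan and Welsh \cite{JVW} proved that evaluating it at a fixed algebraic point is \#P-hard, except on the hyperbola $(x-1)(y-1)=1$ and at eight further points. Much later work asks how this picture changes when the graph has a simple recursive structure.

The model case is that of bounded tree-width, where every evaluation takes polynomial time \cite{And,Noble} and a finer classification of the integer points is available \cite{MN}. Clique-width \cite{CO} extends tree-width to dense graphs. The graphs of clique-width at most two are the cographs, which are built from single vertices by disjoint unions and complete joins.

Gim\'enez, Hlin\v{e}n\'y and Noy \cite{GHN} computed the Tutte polynomial of an $n$-vertex graph in time $\exp(O(n^{2/3}))$ for cographs, and in time $\exp(O(n^{1-1/(k+2)}))$ for clique-width $k$. They left open whether, for bounded clique-width, the problem is polynomial or \#P-hard. The chromatic polynomial can be computed in polynomial time for each $k$ \cite{GHN,MRAG}. The W[1]-hardness of coloring \cite{FGLS} indicates that the degree of the running time must grow with $k$, but it says nothing about a fixed $k$. To our knowledge the question has remained open, even for cographs and even for the number of forests. Our purpose is to answer it at every algebraic point.

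We work in the tower of partition lattice algebras $(\kk\Pi_n,\vee)$ of Bergeron, Hohlweg, Rosas and Zabrocki \cite{BHRZ}. Their idea is to pass by M\"obius inversion to the primitive idempotents, on which partitions act by scalars and induction has a simple combinatorial rule. It suits clique-width well. A graph determines an element of the tower, disjoint union is induction, and adding a complete bipartite graph acts diagonally, with eigenvalues that are products of numbers $y^{ab}$. The Tutte polynomial is recovered by giving an idempotent with $\ell$ blocks the weight $(q-1)(q-2)\cdots(q-\ell+1)$, where $q=(x-1)(y-1)$.

This description can degenerate in two ways. The weights may vanish for large $\ell$, which happens when $q$ is a positive integer. The eigenvalues may take finitely many values, which happens when $y$ is zero or a root of unity. We prove that at these points the evaluation takes polynomial time for every fixed clique-width, and that at all other points it is \#P-hard for cographs. We also show, under the counting exponential time hypothesis, that an exponent of the form $1-\Theta(1/k)$ as in \cite{GHN} is best possible.

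There are four sections. In Section~\ref{sec:basis} we expand the Tutte polynomial on the idempotents and state the hardness theorem. In Section~\ref{sec:tower} we give the algorithm for the degenerate points with $y\ne1$. The line $y=1$, which counts forests, needs a different algebra and is the subject of Section~\ref{sec:forest}. In Section~\ref{sec:hard} we prove the hardness theorem and the bound on the exponent. The main difficulty there is that the usual edge gadgets do not preserve cographs. We replace them by an asymptotic expansion in the size of large cliques.

\section{The Tutte polynomial and the basis $\{f_A\}$}\label{sec:basis}

Graphs are simple and have at least one vertex. Let $G=(V,E)$ have $n$ vertices. For $S\subseteq E$ let $c(S)$ be the number of components of $(V,S)$, and write $c(G)=c(E)$. With the convention $0^0=1$, set
\begin{align*}
T(G;x,y)&=\sum_{S\subseteq E}(x-1)^{c(S)-c(G)}(y-1)^{|S|+c(S)-n},\\
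W(G;q,y)&=\sum_{S\subseteq E}q^{c(S)-1}(y-1)^{|S|},
\end{align*}
and $Z(G;q,y)=q\,W(G;q,y)$. We keep both $W$ and $Z$ because the value $q=0$ is of interest. For $q=(x-1)(y-1)$ we have
\begin{equation}\label{eq:WT}
W(G;q,y)=q^{c(G)-1}(y-1)^{n-c(G)}\,T(G;x,y).
\end{equation}

Let $\Pi_V$ be the lattice of set partitions of $V$, where $A\le B$ means that $A$ is finer than $B$. We write $\zero$ for its least element, $\mu$ for its M\"obius function and $\ell(A)$ for the number of blocks of $A$. Let $\kk$ be a field of characteristic zero containing $q$ and $y$. The join makes $\kk\Pi_V$ a commutative algebra with unit $\zero$. We recall its structure from \cite[Section 3]{BHRZ}. The primitive idempotents $f_A=\sum_{B\ge A}\mu(A,B)B$ satisfy
\begin{equation}\label{eq:idem}
B=\sum_{A\ge B}f_A,\qquad
C\vee f_A=\begin{cases}f_A&\text{if }C\le A,\\0&\text{otherwise.}\end{cases}
\end{equation}
For disjoint sets $V$ and $V'$, placing two partitions side by side is an embedding of algebras $\rho\colon\kk\Pi_V\otimes\kk\Pi_{V'}\to\kk\Pi_{V\sqcup V'}$, and
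\begin{equation}\label{eq:ind}
\rho(f_A\otimes f_B)=\sum_C f_C,
\end{equation}
where $C$ runs over the partitions that restrict to $A$ on $V$ and to $B$ on $V'$. Each such $C$ is obtained in exactly one way by merging blocks of $A$ with blocks of $B$ along a partial matching.

For an edge $uv$, let $[uv]$ be the partition whose only block of size greater than one is $\{u,v\}$. Using the product of the algebra, define
$$P_G=\prod_{uv\in E}\big(\zero+(y-1)[uv]\big).$$
Let $e(A)$ be the number of edges of $G$ with both ends in one block of $A$. We write $(q)_\ell=q(q-1)\cdots(q-\ell+1)$ and
$$w_\ell(q)=(q-1)(q-2)\cdots(q-\ell+1),\qquad w_1(q)=1.$$
The second formula below is classical in other language \cite{Crapo,FK}.

\begin{lemm}\label{lem:expand}
We have $P_G=\sum_A y^{e(A)}f_A$ and
\begin{equation}\label{eq:expand}
W(G;q,y)=\sum_{A\in\Pi_V}w_{\ell(A)}(q)\,y^{e(A)}.
\end{equation}
\end{lemm}

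\begin{proof}
By \eqref{eq:idem}, $P_G\vee f_A=y^{e(A)}f_A$ and $\sum_Af_A=\zero$. This gives the first formula. Let $\tau$ be the linear form with $\tau(f_A)=w_{\ell(A)}(q)$. Sorting the maps from the blocks of $B$ to a set of $q$ colors by their fibers gives $\sum_{A\ge B}(q)_{\ell(A)}=q^{\ell(B)}$. This is a polynomial identity, so $\tau(B)=q^{\ell(B)-1}$ for every $q$. Expanding the product that defines $P_G$ now shows that $\tau(P_G)=W(G;q,y)$.
\end{proof}

In particular, for a positive integer $m$,
\begin{equation}\label{eq:potts}
Z(G;m,y)=\sum_{\kappa\colon V\to[m]}y^{e(\kappa)},
\end{equation}
where $[m]=\{1,\ldots,m\}$ and $e(\kappa)$ is the number of monochromatic edges.

\begin{exem}
For the path with three vertices, the five partitions give
$$W=y^2+(2y+1)(q-1)+(q-1)(q-2)=(q+y-1)^2.$$
\end{exem}

A \emph{$k$-expression} builds a graph whose vertices are divided into label classes $V_1,\ldots,V_k$. It may create a single vertex, form a disjoint union, change every label $i$ to $j$, or apply the operation $\eta_{ij}$, with $i\ne j$, which adds all edges between $V_i$ and $V_j$. The \emph{clique-width} of $G$ is the least $k$ for which $G$ has a $k$-expression. For fixed $k$, one can find in polynomial time a $(2^{3k+2}-1)$-expression of a given graph of clique-width at most $k$ \cite{OS}. We may therefore suppose that an expression of polynomial length comes with the graph.

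We may also suppose, as in \cite{CO}, that $\eta_{ij}$ is only applied when there is no edge between $V_i$ and $V_j$. Indeed, if an earlier operation created such an edge, then all the edges it created join $V_i$ to $V_j$, and it can be deleted.

The \emph{join} $G*H$ is obtained from the disjoint union $G\sqcup H$ by adding all edges between $G$ and $H$. A \emph{cograph} is a graph built from single vertices by $\sqcup$ and $*$.

We call a pair $(x,y)$ of algebraic numbers \emph{degenerate} if $(x-1)(y-1)$ is a positive integer, or $y=0$, or $y$ is a root of unity (possibly $1$). Elements of the fixed number field $\QQ(x,y)$ are represented by their rational coordinates in a fixed basis. Hardness refers to polynomial-time Turing reductions. Here is our first theorem.

\begin{theo}\label{ThA}
If the algebraic point $(x,y)$ is not degenerate, then computing $T(G;x,y)$ for cographs $G$ is \#P-hard. This holds even when $G$ is restricted to joins of disjoint unions of cliques.
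\end{theo}

The proof occupies Section~\ref{sec:hard}. We first explain why the degenerate points must be excluded.

\section{Evaluation in the tower $\bigoplus_{n\ge0}(\kk\Pi_n,\vee)$ for $y\ne1$}\label{sec:tower}

The operations of an expression have a simple effect on the element $P_H$. A change of labels does nothing to it, and $P_{H\sqcup H'}=\rho(P_H\otimes P_{H'})$. By Lemma~\ref{lem:expand}, the operation $\eta_{ij}$ multiplies the coefficient of $f_A$ by
\begin{equation}\label{eq:eigen}
\prod_{X\text{ block of }A}y^{|X\cap V_i|\,|X\cap V_j|}.
\end{equation}
At a degenerate point the idempotents can be grouped into polynomially many classes that respect these rules. For $y=0$ this recovers the result of \cite{GHN,MRAG}, and for integral $q$ it is the familiar dynamic program on the sizes of color classes.

\begin{prop}\label{prop:tower}
Let $(x,y)$ be degenerate with $y\ne1$, and fix $k$. Then $T(G;x,y)$ can be computed in polynomial time from a $k$-expression of $G$.
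\end{prop}

\begin{proof}
The Tutte polynomial is multiplicative over components, and each component inherits a $k$-expression. So we assume that $G$ is connected. By \eqref{eq:WT} it is then enough to compute $W(G;q,y)$.

Choose a quotient $M$ of the additive monoid $\NN$ as follows. If $y$ has finite order $r$, take $M=\ZZ/r\ZZ$. If $y=0$, identify all positive integers. Otherwise $q$ is a positive integer, and we take $M=\NN$. In each case $y^{ab}$ depends only on the classes of $a$ and $b$. In the last case we discard all partitions with more than $q$ blocks. This is harmless, since $w_\ell(q)=0$ for $\ell>q$ and every $C$ in \eqref{eq:ind} has at least as many blocks as $A$ and as $B$.

The \emph{type} of a block $X$ is the class of $(|X\cap V_1|,\ldots,|X\cap V_k|)$ in $M^k$. The \emph{profile} $\lambda$ of a partition records the number $\lambda_\alpha$ of its blocks of each type $\alpha$. There are at most $(n+1)^{|M|^k}$ profiles if $M$ is finite, and at most $(n+1)^{kq}$ otherwise. For each labeled graph $H$ occurring in the expression, we compute the sums $c_H(\lambda)$ of $y^{e(A)}$ over the partitions $A$ of profile $\lambda$.

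A single vertex is immediate. A change of labels induces a map on profiles, and we add the values over its fibers. The operation $\eta_{ij}$ multiplies $c_H(\lambda)$ by \eqref{eq:eigen}, which depends only on $\lambda$.

For a disjoint union we use \eqref{eq:ind}. Let $A$ and $B$ have profiles $\lambda$ and $\lambda'$. The number of partial matchings of their blocks with $r_{\alpha\beta}$ pairs of types $(\alpha,\beta)$ is
$$\frac{\prod_\alpha(\lambda_\alpha)_{\sum_\beta r_{\alpha\beta}}\ \prod_\beta(\lambda'_\beta)_{\sum_\alpha r_{\alpha\beta}}}{\prod_{\alpha,\beta}r_{\alpha\beta}!}.$$
The profile of the merged partition is determined by $\lambda$, $\lambda'$ and the matrix $(r_{\alpha\beta})$. Only boundedly many types occur in $\lambda$ and $\lambda'$, so there are polynomially many matrices to consider.

Each $c_H(\lambda)$ is a sum of at most $n^n$ powers of $y$ with exponents at most $n^2$, and thus has polynomial length. Since the profile determines the number of blocks, \eqref{eq:expand} gives $W(G;q,y)$.
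\end{proof}

\begin{rema}
For cographs the same rules give the whole polynomial in time $\exp(O(\sqrt n))$, improving the exponent $2/3$ of \cite{GHN}. Following Stanley \cite{Stanley}, consider the symmetric function $X_G=\sum_\kappa y^{e(\kappa)}\prod_v z_{\kappa(v)}$, summed over all colorings by positive integers. Sending each power sum to $q$ turns it into $Z(G;q,y)$. Let $\nabla$ multiply the monomial function $m_\lambda$ by $y^{\sum_i\binom{\lambda_i}{2}}$. Since $\binom{a+b}2=\binom a2+\binom b2+ab$,
$$X_{G\sqcup H}=X_GX_H,\qquad X_{G*H}=\nabla\big(\nabla^{-1}X_G\cdot\nabla^{-1}X_H\big).$$
We multiply in the power sum basis and apply $\nabla$ in the monomial basis. The transition matrix has order $\exp(O(\sqrt n))$. It is computed in time polynomial in its order by the rule for multiplying $m_\lambda$ by one power sum, and inverted by elimination.
\end{rema}

\section{Evaluation in the exterior algebras $\Lambda_V$ for $y=1$}\label{sec:forest}

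When $y=1$ we have $P_G=\zero$, and \eqref{eq:WT} no longer determines $T$. Here the quantity to compute is the polynomial
$$F(G;t)=\sum_{S\subseteq E\text{ acyclic}}t^{c(S)}=t^{c(G)}\,T(G;t+1,1).$$
We follow the plan of Section~\ref{sec:tower} in a different algebra. Determinants were used for dynamic programming on tree decompositions in \cite{BCKN}. For clique-width, the additional point is that a whole label class enters only through three sums.

Let $\Lambda_V$ be the exterior algebra over $\QQ[t]$ on generators $\bar\psi_v,\psi_v$, for $v\in V$. The elements $s_v=\bar\psi_v\psi_v$ are central and have square zero. For $\xi\in\Lambda_V$, let $\int\xi$ be the coefficient of $\prod_vs_v$ in $\xi$. Put
$$\theta_{uv}=(\bar\psi_u-\bar\psi_v)(\psi_u-\psi_v)-t\,s_us_v,
\qquad
\Omega_G=\exp\Big(t\sum_{v\in V}s_v+\sum_{uv\in E}\theta_{uv}\Big).$$
The next formula is due to Caracciolo, Jacobsen, Saleur, Sokal and Sportiello \cite{CJSSS}. We include the short proof.

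\begin{lemm}\label{lem:fermion}
We have $\int\Omega_G=F(G;t)$.
\end{lemm}

\begin{proof}
If $L$ is the Laplacian matrix of $G$, then
$$\Omega_G=\exp\Big(\sum_{u,v}L_{uv}\bar\psi_u\psi_v\Big)\prod_{v\in V}(1+ts_v)\prod_{uv\in E}(1-ts_us_v).$$
The integral of the first factor times $\prod_{v\in Y}s_v$ is the principal minor of $L$ on $V\setminus Y$. By the matrix-tree theorem, it counts the spanning forests with exactly one vertex of $Y$ in each component.

Expanding the other two factors amounts to choosing a set of vertices, each of weight $t$, and a matching that avoids them, each edge of weight $-t$. The set $Y$ consists of all the vertices involved. Adding the matching to a forest counted by the minor gives, bijectively, a spanning forest with one marked vertex or one marked edge in each component. A tree has one more vertex than it has edges, so the marks in a component have total weight $t$.
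\end{proof}

\begin{prop}\label{prop:forest}
The polynomial $F(G;t)$ can be computed in time $n^{O(k)}$ from a $k$-expression of $G$.
\end{prop}

\begin{proof}
Let $\cA$ be the $\QQ[t]$-algebra on anticommuting generators $a_i,b_i$ and central generators $\sigma_i$, for $1\le i\le k$, in which monomials of degree greater than $n$ in the $\sigma_i$ are set to zero. It has a basis of at most $4^k(n+1)^k$ monomials. For a labeled graph $H$ in the expression, define a homomorphism $\phi_H\colon\cA\to\Lambda_{V(H)}$ by
$$a_i\mapsto\sum_{v\in V_i}\bar\psi_v,\qquad b_i\mapsto\sum_{v\in V_i}\psi_v,\qquad \sigma_i\mapsto\sum_{v\in V_i}s_v .$$
We store the values on monomials of the linear form $\Phi_H(\xi)=\int\phi_H(\xi)\,\Omega_H$. Since $\theta_{uv}^2=0$, we have $\Omega_H=\prod(1+ts_v)\prod(1+\theta_{uv})$. The stored values are therefore integer polynomials of polynomial length. For a single vertex they are immediate.

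If $H'$ arises from $H$ by changing label $i$ to $j$, then $\Phi_{H'}$ is $\Phi_H$ composed with a substitution. It sends $a_i$ to $0$ and $a_j$ to $a_i+a_j$, and acts likewise on the $b$'s and $\sigma$'s.

If $H'=\eta_{ij}H$, the sum of $\theta_{uv}$ over the new edges is the image under $\phi_H$ of the even nilpotent element
$$\Theta=|V_j|\,\sigma_i+|V_i|\,\sigma_j-a_ib_j-a_jb_i-t\,\sigma_i\sigma_j .$$
Hence $\Phi_{H'}(\xi)=\Phi_H(\xi\exp\Theta)$.

For a disjoint union, $\phi_{H\sqcup H'}$ agrees with $\phi_H+\phi_{H'}$ on generators. The image of a monomial thus expands into an explicit integer combination of at most $4^k(n+1)^k$ products $\phi_H(\xi)\phi_{H'}(\xi')$, where $\xi$ and $\xi'$ are monomials. We have $\Omega_{H\sqcup H'}=\Omega_H\Omega_{H'}$, and both factors are central. Each product therefore contributes $\Phi_H(\xi)\Phi_{H'}(\xi')$.

Every step takes time polynomial in $n$ and the rank of $\cA$. Finally $F(G;t)=\Phi_G(1)$ by Lemma~\ref{lem:fermion}.
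\end{proof}

Propositions~\ref{prop:tower} and~\ref{prop:forest} give the counterpart of Theorem~\ref{ThA}.

\begin{theo}\label{ThB}
If the algebraic point $(x,y)$ is degenerate, then for every $k$ the value $T(G;x,y)$ can be computed in polynomial time on graphs of clique-width at most $k$.
\end{theo}

\section{Hardness on cographs and the shift $q\mapsto q-r$}\label{sec:hard}

We turn to Theorem~\ref{ThA}. We first show that $Z(G;m,y)$ is hard when the number of colors $m$ is part of the input. We then show that one value of $q$ that is not a positive integer gives access to all the others.

Counting perfect matchings in a bipartite graph $\Gamma$ is \#P-hard \cite{Valiant}. We may assume that the two sides of $\Gamma$ have equal size and that there is no isolated vertex. Given vectors $a_i$ with sum $mb$, a \emph{packing} is a map from their indices to $[m]$ such that the vectors in each fiber add up to $b$. The following construction adapts the active and dummy items of Garey and Johnson \cite{GJ}.

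\begin{lemm}\label{lem:pack}
Fix $d\ge1$. Let $\Gamma$ have $m$ edges and put $R=\lceil m^{1/d}\rceil$. In polynomial time one can construct nonzero vectors $a_1,\ldots,a_{3m},b$ in $\{0,\ldots,R\}^{2d+4}$ with $\sum a_i=mb$, for which the number of packings is $m!\prod_v(\deg v-1)!$ times the number of perfect matchings of $\Gamma$.
\end{lemm}

\begin{proof}
On each side of $\Gamma$, give the vertices distinct codes $\gamma(v)$ in $\{0,\ldots,R-1\}^d$, and let $\bar\gamma(v)=(R-1,\ldots,R-1)-\gamma(v)$. Each edge gives one item. Each vertex $v$ gives $\deg v$ items, of which one is active ($\varepsilon=1$) and the others are dummies ($\varepsilon=0$). The vectors are
\begin{align*}
&(1,0,0,0,\bar\gamma(u),\bar\gamma(v))&&\text{for an edge $uv$ with $u$ on the left},\\
&(0,1,0,\varepsilon,\gamma(u),0)&&\text{for an item of a left vertex $u$},\\
&(0,0,1,1-\varepsilon,0,\gamma(v))&&\text{for an item of a right vertex $v$}.
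\end{align*}
Their sum is $mb$ with $b=(1,1,1,1,R-1,\ldots,R-1)$.

A set of items has sum $b$ exactly when it consists of an edge $uv$, an item of $u$ and an item of $v$, these two being both active or both dummies. In a packing, the edges that receive active items form a perfect matching. Given that matching, there are $m!$ ways to place the edges and $(\deg v-1)!$ ways to place the dummies of each vertex $v$.
\end{proof}

Take $d=1$ and read the vectors as integers written in base $mR+1$. No sum of items produces a carry. We obtain positive integers $a_1,\ldots,a_{3m}$ and $b$, bounded by a polynomial in $m$, with the same number $\pi$ of packings.

Packing problems have been encoded in cographs before, for colorings with classes of bounded size \cite{BJ}. Here convexity takes the place of the size bound. Let $H_N$ be the complete multipartite graph with parts of sizes $Na_1,\ldots,Na_{3m}$. Consider an $m$-coloring $\kappa$ with color classes of sizes $n_1,\ldots,n_m$, and let $\beta(\kappa)$ be the number of pairs of vertices that lie in one part and have different colors. The monochromatic edges are the monochromatic pairs that do not lie in one part, so
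\begin{equation}\label{eq:energy}
e(\kappa)=E_N+\frac12\sum_{c=1}^m(n_c-Nb)^2+\beta(\kappa),
\end{equation}
where $E_N=m\binom{Nb}2-\sum_i\binom{Na_i}2$. The colorings with $e(\kappa)=E_N$ are exactly the packings. Taking $N=1$ and using \eqref{eq:WT} and \eqref{eq:potts}, we already have the following.

\begin{prop}
Computing the Tutte polynomial of a complete multipartite graph is \#P-hard.
\end{prop}

To work at a single point we need to recover exact values from approximate ones. Until the proof of Theorem~\ref{ThA} is complete, $(x,y)$ is a fixed algebraic point that is not degenerate, $q=(x-1)(y-1)$ and $\kk=\QQ(x,y)$.

By an \emph{absolute value} on $\kk$ we mean either the modulus in a complex embedding, or $2^{-v_\gp}$ for the valuation at a nonzero prime ideal $\gp$ of the ring of integers. There is one with $|y|>1$. Otherwise $y$ would be a nonzero algebraic integer with all its conjugates in the closed unit disc, hence a root of unity by Kronecker's theorem. Applying this to $1/y$ gives another with $|y|<1$. Constants below may depend on $x$, $y$ and the absolute value.

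We say that $\zeta\in\kk$ has \emph{size at most $h$} if $\zeta=g(q,y)$ for an integer polynomial $g$ of degree at most $h$, the moduli of whose coefficients add up to at most $2^h$.

\begin{lemm}\label{lem:round}
For each absolute value there is a constant $C$ with the following property. Given $h\ge1$ and $\alpha\in\kk$, if some $\zeta$ of size at most $h$ satisfies $|\alpha-\zeta|\le2^{-Ch}$, then $\zeta$ is unique and can be found in time polynomial in $h$ and the length of $\alpha$.
\end{lemm}

\begin{proof}
Fix an integral basis $(\omega_i)$ of $\kk$ and a positive integer $D$ such that $Dq$ and $Dy$ are integral. Then $\zeta=D^{-h}\sum z_i\omega_i$ for integers $z_i$ between $-2^{C_1h}$ and $2^{C_1h}$. Call any number of this form a candidate.

The difference of two distinct candidates is $D^{-h}$ times a nonzero algebraic integer whose conjugates have modulus $2^{O(h)}$. The norm of that integer has modulus between $1$ and $2^{O(h)}$. Hence each of its conjugates has modulus at least $2^{-O(h)}$, and its valuation at any prime is $O(h)$. Distinct candidates are thus at distance at least $2^{-C_2h}$, for some positive integer $C_2$. Take $C=C_2+3$. It suffices to find a candidate within $5\cdot2^{-Ch}$ of $\alpha$.

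We do so by integer programming in a fixed number of variables, which takes polynomial time \cite{Lenstra}. For a complex embedding, the real and imaginary parts of $\alpha-D^{-h}\sum z_i\omega_i$ are affine forms in the $z_i$. Approximate them by rational forms with error at most $2^{-Ch}$ on the allowed range, and require both approximations to have modulus at most $2\cdot2^{-Ch}$. For a prime $\gp$, choose a positive integer $D'$ of polynomial length, divisible by $D^h$, with $D'\alpha$ integral. We require that $D'(\alpha-D^{-h}\sum z_i\omega_i)$ lie in $\gp^{Ch+v_\gp(D')}$. A $\ZZ$-basis of this ideal is computable in polynomial time, so this is a linear system in $2[\kk:\QQ]$ integer variables. In both cases $\zeta$ gives a solution, and every solution is close enough to $\alpha$.
\end{proof}

The \emph{defect} of a partition of a finite set is the number of elements outside one largest block. If a set of at least $N$ elements is partitioned with defect $\delta$, each element is separated from at least $\delta$ others. Hence
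\begin{equation}\label{eq:defect}
\text{at least $N\delta/2$ pairs of elements are separated.}
\end{equation}

\begin{lemm}\label{lem:ground}
For a suitable $N$ bounded by a polynomial in $m$, the number $\pi$ can be computed in polynomial time from $Z(H_N;m,y)$.
\end{lemm}

\begin{proof}
Use an absolute value with $|y|<1$. For a coloring $\kappa$, let $\delta$ be the sum of the defects of the partitions it induces on the parts. As $H_N$ has $Nmb$ vertices, at most $m^{3m}(Nm^2b)^\delta$ colorings have a given $\delta$. By \eqref{eq:energy} and \eqref{eq:defect} they satisfy $e(\kappa)\ge E_N+N\delta/2$. If $\delta=0$ and $\kappa$ is not a packing, then some $n_c-Nb$ is a nonzero multiple of $N$, so $e(\kappa)\ge E_N+N/2$. Therefore
$$\big|y^{-E_N}Z(H_N;m,y)-\pi\big|\le m^{3m}\Big(|y|^{N/2}+\sum_{\delta\ge1}\big(Nm^2b\,|y|^{N/2}\big)^\delta\Big).$$
The integer $\pi\le m^{3m}$ has size at most $3m^2$. When $N$ is a large enough constant multiple of $m^2$, Lemma~\ref{lem:round} applies.
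\end{proof}

It remains to change the number of colors without leaving the class of cographs. Let $G$ have $n$ vertices, let $1\le j\le n+1$, and put
$$G_{j,N}=G*(\underbrace{K_N\sqcup\cdots\sqcup K_N}_{j}).$$
When $|y|>1$, each large clique tends to stay in one block. We want to isolate the partitions in which every clique does so exactly, and no vertex of $G$ lies in the block of a clique. Their contribution to \eqref{eq:expand} is $y^{j\binom N2}U_j$, where
\begin{equation}\label{eq:U}
U_j=\sum_{r=1}^jS(j,r)\,w_r(q)\,Z(G;q-r,y)
\end{equation}
and $S(j,r)$ counts the partitions of $[j]$ into $r$ blocks. This follows from $w_{r+\ell}(q)=w_r(q)\,(q-r)_\ell$. These partitions do not dominate the sum, and others contribute at the same exponential order. The two kinds are told apart by their polynomial dependence on $N$.

\begin{lemm}\label{lem:asym}
Fix an absolute value with $|y|>1$ and let $\Delta=4jn$. There are polynomials $Q_s$ over $\kk$ of degree at most $\Delta$, for $-\Delta\le s\le jn$, such that $Q_0(0)=U_j$ and
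$$\Big|\,y^{-j\binom N2}W(G_{j,N};q,y)-\sum_{s=-\Delta}^{jn}Q_s(N)\,y^{sN}\Big|\le2\,|y|^{n^2-N}$$
for all $N\ge C_0n^2$, where $C_0$ is a constant.
\end{lemm}

\begin{proof}
Apply \eqref{eq:expand} to $G_{j,N}$. For a partition $A$, let $\delta_i$ be the defect of its restriction to the $i$th clique, and let $\delta=\sum\delta_i$. Call a largest block of this restriction the core of the clique.

Consider first the terms with $\delta\le\Delta$. We take $C_0>16$, so that $N>2\Delta$ and the cores are unique. Fix $\delta_1,\ldots,\delta_j$. There are $\prod_i\binom N{\delta_i}$ choices for the vertices outside the cores. Number these vertices in increasing order within each clique, and contract the $i$th core to a point $o_i$. Then $A$ becomes a partition $\bar A$ of a set of $n+j+\delta$ points, with $\ell(\bar A)=\ell(A)$. The only condition on $\bar A$ is that $o_i$ be separated from the other points of its clique. In particular the set of possible $\bar A$ does not depend on $N$.

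The $i$th core contains
$$\binom{N-\delta_i}2=\binom N2-\delta_iN+\binom{\delta_i+1}2$$
edges. A vertex of $G$ in the block of $o_i$ is joined to that core by $N-\delta_i$ edges. The number of all other edges inside blocks depends only on $\bar A$, because distinct cliques are not adjacent. Thus
$$e(A)-j\binom N2=sN+s',\qquad s=p-\delta,$$
where $s'$ does not depend on $N$, and $p\le jn$ is the number of pairs $(v,i)$ such that the vertex $v$ of $G$ lies in the block of $o_i$.

Let $Q_s(N)$ be the sum of $w_{\ell(\bar A)}(q)\,y^{s'}\prod_i\binom N{\delta_i}$ over all $(\delta_1,\ldots,\delta_j)$ with $\delta\le\Delta$ and all $\bar A$ giving this value of $s$. It is a polynomial of degree at most $\Delta$. At $N=0$ every summand with $\delta>0$ vanishes. So $Q_0(0)$ is the sum over $\delta=p=0$, which is $U_j$.

Now fix $\delta>\Delta$, so that $n+j\le\delta$ and $jn\le\delta/4$. Let $\nu=n+jN$. There are at most $\nu^\delta$ choices for the vertices outside the cores, and at most $\nu^{2\delta}$ partitions of the $n+j+\delta\le\nu$ points left after contraction. Each has $|w_{\ell(A)}(q)|\le(|q|+\nu)^{2\delta}$. By \eqref{eq:defect},
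$$e(A)-j\binom N2\le n^2+jnN-\frac{N\delta}2\le n^2-\frac{N\delta}4 .$$
Since $\nu\le3N^2$, a large enough $C_0$ ensures that $(|q|+\nu)^5\le|y|^{N/20}$ and $|y|^{-N/5}\le1/2$. The terms with this $\delta$ then contribute at most $|y|^{n^2-N\delta/5}$. Summing over $\delta\ge\Delta+1\ge5$ gives the bound.
\end{proof}

\begin{prop}\label{prop:shift}
The polynomial $z\mapsto Z(G;z,y)$ can be computed in polynomial time from the values $T(G_{j,N};x,y)$ with $1\le j\le n+1$ and $N=O(n^6)$.
\end{prop}

\begin{proof}
The graphs $G_{j,N}$ are connected, and \eqref{eq:WT} gives the numbers
$$u(N)=y^{-j\binom N2}W(G_{j,N};q,y).$$
Fix $j$, keep the notation of Lemma~\ref{lem:asym}, and let $N\ge C_0n^2$. Put
$$g_0(z)=\prod_{-\Delta\le s\le jn,\ s\ne0}(z-y^s)^{\Delta+1}.$$
Since $y$ is not a root of unity, $g_0(1)\ne0$. Let $g_1$ be the Taylor polynomial of order $\Delta$ at $z=1$ of $z^{-N}/g_0(z)$, and write $g_0g_1=\sum_i\gamma_iz^i$. This polynomial has degree $O(n^4)$.

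Substitute for $z$ the operator that shifts a sequence by one step. For $s\ne0$, the factor $(z-y^s)^{\Delta+1}$ annihilates the sequence $i\mapsto Q_s(i)y^{si}$. On polynomials of degree at most $\Delta$ the operator $(z-1)^{\Delta+1}$ vanishes, so there $g_0g_1$ acts as the shift by $-N$. Consequently
$$\sum_i\gamma_i\sum_sQ_s(N+i)\,y^{s(N+i)}=Q_0(0)=U_j .$$

We next bound the $\gamma_i$. There are $O(n^4)$ linear factors in $g_0$, and their coefficients have absolute value $2^{O(n^2)}$. As $|1-y^s|\ge1-|y|^{-1}$ for $s\ne0$, the same bound holds for the first $\Delta+1$ Taylor coefficients at $1$ of their reciprocals. Those of $z^{-N}$ have absolute value at most $N^\Delta$. Hence $\sum|\gamma_i|\le2^{O(n^6)}N^\Delta$, and Lemma~\ref{lem:asym} gives
$$\Big|\sum_i\gamma_i\,u(N+i)-U_j\Big|\le2^{O(n^6)}\,N^\Delta\,|y|^{-N}.$$
By \eqref{eq:U} and the definition of $Z$, the number $U_j$ has size $O(n^2)$. Taking $N$ to be a large constant multiple of $n^6$, we recover $U_j$ exactly by Lemma~\ref{lem:round}.

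The equations \eqref{eq:U} for $j=1,\ldots,n+1$ form a triangular system with diagonal entries $w_j(q)$. These are nonzero because $q$ is not a positive integer. We therefore obtain $Z(G;q-r,y)$ for $r=1,\ldots,n+1$. Since $Z(G;z,y)$ has degree $n$ in $z$, interpolation finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThA}]
Given $\Gamma$, construct the complete multipartite graph $G=H_N$ of Lemma~\ref{lem:ground}. Proposition~\ref{prop:shift} computes $Z(G;m,y)$ from values of the Tutte polynomial at $(x,y)$. Each graph it uses has polynomial size, and is a join of edgeless graphs and one disjoint union of cliques. Lemma~\ref{lem:ground} then gives $\pi$, and Lemma~\ref{lem:pack} gives the number of perfect matchings of $\Gamma$.
\end{proof}

With more labels, the vectors of Lemma~\ref{lem:pack} need not be converted to integers, and the reduction becomes almost linear. The counting exponential time hypothesis \#ETH asserts that, for some $c>0$, the satisfying assignments of a 3-CNF formula in $n$ variables cannot be counted in time $O(2^{cn})$. By \cite{DHMTW}, it implies that the permanent of a $0$--$1$ matrix of order $n$ with $m$ nonzero entries cannot be computed in time $\exp(o(m/\log n))$.

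\begin{theo}\label{ThC}
Assume \#ETH and let $d\ge5$. No algorithm computes the Tutte polynomial of $n$-vertex graphs, given by $(2d+8)$-expressions, in time $\exp(O(n^{1-4/d}))$.
\end{theo}

\begin{proof}
Here $y$ is an indeterminate and constants depend on $d$. Take the vectors of Lemma~\ref{lem:pack}. For each item $i$ and coordinate $j$, create $a_{ij}$ vertices of class $j$, and make each of the $2d+4$ classes a clique. This graph has $O(mR)$ vertices. List the vertices of each item in some order, and call two consecutive ones a link. By strict convexity of $\binom{\cdot}{2}$, the packings are exactly the $m$-colorings $\kappa$ in which all links are monochromatic and $e(\kappa)=m\sum_j\binom{b_j}2$.

We enforce the links by Curticapean's block interpolation \cite{Cur}. Divide them into $s=O(m/R)$ groups of size at most $R^2$. Let $l_i(\kappa)$ count the monochromatic links in group $i$, and set
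$$\Psi(z_1,\ldots,z_s)=\sum_\kappa y^{e(\kappa)}\prod_iz_i^{l_i(\kappa)}.$$
The number of packings is a coefficient of $\Psi$.

For $0\le r_i\le R^2$, attach to each link of group $i$ a set of $r_i$ new vertices adjacent to both its ends. Summing over the color of a new vertex gives $m-1+y^2$ if the link is monochromatic, and $m-2+2y$ otherwise. So the value $Z(\,\cdot\,;m,y)$ of the new graph is a known power of $m-2+2y$ times
$$\Psi(\xi^{r_1},\ldots,\xi^{r_s}),\qquad \xi=\frac{m-1+y^2}{m-2+2y}.$$
The powers of $\xi$ are distinct in $\QQ(y)$, and $\Psi$ has degree at most $R^2$ in each $z_i$. Interpolation thus recovers $\Psi$ from $(R^2+1)^s=\exp(O(m^{1-1/d}\log m))$ graphs, in time polynomial in their number and in $m$. Each graph has $O(mR^3)=O(m^{1+3/d})$ vertices.

These graphs have $(2d+8)$-expressions. We add the original vertices item by item, using one label for each class, two for the ends of the current link, one for its new vertices, and one to which those vertices are moved afterwards. An algorithm as in the statement would therefore count the perfect matchings of $\Gamma$ in time $\exp(O(m^{1-\epsilon}))$ for some $\epsilon>0$, since $(1+3/d)(1-4/d)<1$. This contradicts \#ETH.
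\end{proof}

\begin{rema}
We collect some special cases of Theorems~\ref{ThA} and~\ref{ThB}. In the last line, the edge failure probability $p$ is any fixed rational number with $0<p<1$.
\begin{center}
\begin{tabular}{lll}
Invariant & Point & Bounded clique-width\\ \hline
acyclic orientations & $(2,0)$ & polynomial \cite{GHN,MRAG}\\
forests & $(2,1)$ & polynomial\\
connected spanning subgraphs & $(1,2)$ & \#P-hard on cographs\\
totally cyclic orientations & $(0,2)$ & \#P-hard on cographs\\
all-terminal reliability & $(1,1/p)$ & \#P-hard on cographs
\end{tabular}
\end{center}
Our hard instances contain induced four-cycles, so they are not threshold graphs. We do not know whether the same classification holds for that smaller class of cographs.
\end{rema}

\end{document}
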